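\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Dense}{\textnormal{\textsc{Dense}}}
\newcommand{\F}{\mathcal{F}}

\title{The Value of Spare Positions in Secretary Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary ranking problem, $n$ elements arrive in random order. Each must be given one of $m\ge n$ ordered positions, irrevocably and using only comparisons with earlier arrivals, and the cost is the number of inverted pairs. Assadi, Balkanski and Paes Leme proved that the optimal expected cost is $\Theta(n^{3/2})$ when $m=n$. For larger $m$ only upper bounds were known, and their exponent remained $3/2$ for all $m=n^{1+o(1)}$.

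\medskip

We determine the optimal expected cost up to a constant factor for every polynomially bounded $m$. For $m=(1+\eps)n$ with $2n^{-1/2}\le\eps\le1$ it is $\Theta(\eps^{-1}n\log^{3/2}(\eps^2n))$, so one percent of spare positions makes the cost nearly linear. For $m=n^b$ it is $\Theta(n\log n)$ when $1<b<2\ln2$, it is $\Theta(n\sqrt{\log n}/\log\log n)$ when $b=2\ln 2$, and it is polynomially smaller than $n$ after that. We also locate, up to a constant factor, the number of positions at which inversions can be avoided altogether. The algorithms steer a random walk that measures the local supply of positions. The lower bounds use a square function estimate for monotone maps and a connection to searching with lies.
\end{abstract}

\section{Introduction}

The secretary problem is the classical model of irrevocable decisions made from comparisons alone. Candidates are interviewed in random order, and the employer must decide about each one before meeting the next. Ferguson~\cite{Fer} recounts its history. In most of its many variants the decision is binary: a candidate is either accepted or rejected.

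\paragraph{Ranking with spare positions.}
Assadi, Balkanski and Paes Leme~\cite{ABP} introduced a variant in which all $n$ candidates are hired, and the decision is which of $m\ge n$ ordered positions each one receives. The employer pays for every pair of candidates that ends up in the wrong order. We write $\OPT(n,m)$ for the smallest expected cost of an online algorithm.

The main theorem of~\cite{ABP} is that $\OPT(n,n)=\Theta(n^{3/2})$. For $m\ge10n\log n$, that paper gives an upper bound whose exponent tends to $3/2$ when $m=n^{1+o(1)}$ and reaches $1$ at $m\approx n^{3.77}$. It also shows that $n^{4.41}$ positions suffice for constant expected cost, and that about $n^{2.988}$ suffice to avoid all inversions with high probability. It has no lower bound for $m>n$, and we know of no later improvement. Thus even for $m=2n$ nothing better than $O(n^{3/2})$ was known.

\subsection{Our Results and Techniques}

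Our main result gives the whole trade-off between positions and inversions. Throughout the paper,
\begin{equation}\label{eq:params}
\eps=\frac mn-1,\qquad \mu=2\ln n,\qquad H=\log_2m,\qquad W=\frac{\mu}{|H-\mu|+\sqrt\mu},
\end{equation}
and $\Poi(\mu)$ denotes a Poisson variable with mean $\mu$.

\begin{theorem*}
Fix any constant $A>4/3$. Uniformly for $n\le m\le n^A$, the value $\OPT(n,m)$ is within a constant factor of
\[
\begin{cases}
n^{3/2} & \text{if } n\le m\le n+2\sqrt n,\\[4pt]
\eps^{-1}\,n\log^{3/2}(\eps^2n) & \text{if } n+2\sqrt n\le m\le 2n,\\[4pt]
n\log^{3/2}n\big/\sqrt{\log(m/n)} & \text{if } 2n\le m\le n^{4/3},\\[4pt]
n\cdot\Ex(\Poi(\mu)-H)^+\big/\log(2+W) & \text{if } n^{4/3}\le m\le n^A.
\end{cases}
\]
\end{theorem*}

The boundary $n^{4/3}$ is only a convenient place to change methods. For $m=\lceil n^b\rceil$ with $b$ fixed and $\kappa=b/\ln2$, the theorem and Stirling's formula give
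\[
\OPT(n,m)=\begin{cases}
\Theta(n\log n) & \text{if } 1<b<2\ln2\approx1.386,\\[2pt]
\Theta\big(n\sqrt{\log n}/\log\log n\big) & \text{if } b=2\ln2,\\[2pt]
\Theta\big(n^{\kappa\ln(2e/\kappa)-1}/\sqrt{\log n}\big) & \text{if } b>2\ln2.
\end{cases}
\]
The last exponent vanishes at $b\approx2.988$. For superpolynomial $m$ it follows that the cost is $n^{-\omega(1)}$; we do not determine its exact order there.

\paragraph{Dense case ($m\le n^{4/3}$).}
The algorithm divides the positions recursively, and each division is based on a sample of $g$ elements. Placing the samples costs about $n\sqrt g$ per level. In return, the number of positions per future element changes by a relative amount of only about $1/\sqrt g$ per level. These changes add up like a random walk. For $m=2n$ we can therefore take $g\approx\log n$, and enlarge $g$ only in the rare places where the walk goes badly. The total is $n\log^{3/2}n$.

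For the lower bound, consider the increasing map that sends $i$ to the $i$-th occupied position. Since there are few spare positions, this map is close to affine at most places and scales. Where it is, the positions of three early elements predict the ratio in which their final ranks are spaced. Such a prediction cannot be accurate, so at most scales many elements are misplaced.

\paragraph{Sparse case ($m\ge n^{4/3}$).}
The starting point is the binary search tree algorithm of~\cite{ABP}. The depth of an element is roughly $\Poi(\mu)$ and the array has room for $H$ levels, so $(\Poi(\mu)-H)^+$ is the number of levels that the element lacks. Switching to the dense case algorithm at the right moment costs $O(1)$ per missing level. Near $H=\mu$ one can do better. Occasionally a region that is very short of positions is adjacent to one that has many, and crossing a single pivot then gains many levels for one inversion. This accounts for the factor $\log(2+W)$.

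The lower bound treats the position of an element as the outcome of a search in which every inversion is a lie. A further argument shows that lies about early pivots cannot be told cheaply.

\paragraph{No inversions.}
Finally, we show that the binary search tree algorithm uses the optimal number of positions, up to a constant factor, among algorithms that avoid all inversions with high probability. The threshold is at $m\approx n^{2.988}/(\log n)^{1.354}$ (Theorem~\ref{thm:zero}).

\subsection{Related Work}

The closest work is~\cite{ABP}. We use its algorithm for $m=n$ as a subroutine. Combining that algorithm with a search tree, and proving lower bounds by anti-concentration of ranks, are also ideas from that paper.

In online list labeling, an array is kept perfectly sorted and one pays for moving elements. Bender et al.~\cite{Zeno} obtained costs $O(\eps^{-1}\log^{3/2}n)$ and $O(\log^{3/2}n/\sqrt{\log(m/n)})$ per insertion, the same expressions that appear above. They control local densities by a ``Zeno walk'' whose steps shrink as it nears a boundary, and our rule for enlarging samples is a version of this idea. Their matching lower bound is for history-independent structures, and general structures can do better~\cite{Seesaw}. In our problem nothing moves, future ranks are unknown, and the lower bound holds for all algorithms.

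Online sorting~\cite{AABK} also places elements irrevocably, but its cost is the sum of the differences between neighboring entries. It has been studied for independent inputs~\cite{ABBKK,Hu} and for inputs in random order~\cite{PT,FK}, and dividing the array into buckets is a common device there.

We also borrow three standard tools: the continuous-time embedding of random search trees and its change of measure (see~\cite{CKMR}), square sums of deviations from affine maps in the style of Jones~\cite{Jones}, and the volume argument for searching with lies~\cite{Ber,RMKWS}.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:setup} sets up the problem. Sections~\ref{sec:dense} and~\ref{sec:sparse} treat the dense and the sparse case, each with an algorithm, its analysis and a matching lower bound. Section~\ref{sec:zero} concerns rankings without inversions. Routine estimates are in the appendix.

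\section{Problem Setup}\label{sec:setup}

Elements $a_1,\dots,a_n$ of a totally ordered set arrive in uniformly random order, and $\rk(a)\in[n]$ is the rank of $a$ among all of them. When $a_t$ arrives, the algorithm knows $n$, $m$ and the relative order of $a_1,\dots,a_t$, and it chooses a free position $\pi(a_t)\in[m]$. An \emph{inversion} is a pair with $a<b$ and $\pi(a)>\pi(b)$. Clearly $\OPT(n,m)$ is nonincreasing in $m$. In lower bounds we fix the random bits and assume that the algorithm is deterministic. We assume that $n$ is large, and implied constants depend only on $A$.

\paragraph{Measures of sortedness.}
For a set $S$ of placed elements, the \emph{footrule} is the sum over $a\in S$ of the distance between the rank of $a$ in $S$ and the rank of $\pi(a)$ in $\pi(S)$. It lies between the number of inversions in $S$ and twice that number~\cite{DG}. We use the following result as a black box.

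\begin{proposition}[\cite{ABP}]\label{prop:abp}
There is an online algorithm, \Dense, that places $g$ randomly ordered elements in $g$ positions with $O(g^{3/2})$ expected inversions, and hence with expected footrule $O(g^{3/2})$.
\end{proposition}

Let $\chi_S(u)$ be the size of the symmetric difference between the $u$ smallest and the $u$ leftmost members of $S$. Then $\sum_u\chi_S(u)$ is the footrule of $S$. If another element is larger than exactly $u$ members of $S$ and is placed to the right of exactly $v$ of them, then the number of members inverted with it is at most
\begin{equation}\label{eq:cross}
|u-v|+\chi_S(u).
\end{equation}

\paragraph{A clock.}
The first $t$ elements cut the order into $t+1$ \emph{gaps}, and the next element splits a uniformly random one. Continue this process forever, and let the wait after the $t$-th arrival be an independent exponential variable of rate $t+1$. Then each gap is split at rate $1$, independently of the others. After time $s$, the number of gaps descending from a given gap is geometric with mean $e^s$.

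Our algorithms start this clock when there are $g_0\le n/2$ gaps. They fix a \emph{horizon} $s_0$, the median of the time until the $n$-th arrival. That time has mean $\ln(n/g_0)+O(1/g_0)$ and variance $O(1/g_0)$, so
\begin{equation}\label{eq:horizon}
s_0=\ln(n/g_0)+O(g_0^{-1/2}).
\end{equation}
The algorithm generates the clock itself, conditioned on the $n$-th arrival preceding the horizon. This event has probability $1/2$ and is independent of the order. So, losing a factor of two, we may analyze the unconditioned process and charge for all elements that arrive before the horizon. The letter $s$ will denote the time \emph{remaining} until the horizon.

\section{Dense Secretary Ranking}\label{sec:dense}

Let $L=\ln(n\min\{1,\eps\}^2)$ and $\lambda=\ln(1+\eps^2)$. The first three cases of the main theorem can be written as follows.

\begin{theorem}\label{thm:dense}
If $n+2\sqrt n\le m\le n^{4/3}$, then $\OPT(n,m)=\Theta(nL^{3/2}/\sqrt\lambda)$. If $n\le m\le n+2\sqrt n$, then $\OPT(n,m)=\Theta(n^{3/2})$.
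\end{theorem}

It is enough to prove this when $L$ exceeds a large constant. For smaller $m$ the claimed order is $n^{3/2}$, and it follows from Proposition~\ref{prop:abp} and monotonicity in $m$. We will use that $n\lambda\ge e^L/2$ and $\lambda\le L$.

\subsection{Description of the Algorithm}

A \emph{cell} of height $0$ is empty. A cell of height $h\ge1$ consists of a left subcell, a \emph{root} position and a right subcell, in this order, where the subcells have height $h-1$. A \emph{block} consists of $g$ consecutive gaps and $g$ consecutive cells of a common height $h$. Its \emph{range} is the union of its gaps. A block opened with remaining time $s$ has parameters $(g,h,s)$, and it acts as follows.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{The block procedure.} If $h=0$, every element that arrives in the range \emph{overflows}. Otherwise:
\begin{enumerate}
\item \textbf{Sampling.} Place the next $g$ elements that arrive in the range (the \emph{sample}) at the $g$ roots, using \Dense. There are now $2g$ gaps and $2g$ cells of height $h-1$.
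\item \textbf{Division.} Either \emph{keep} all of them as one new block, or \emph{split} them into two new blocks: the first $g$ gaps with the first $g$ cells, and the rest.
\end{enumerate}}}
\end{center}

We call this one \emph{step}. A block has room for about $g2^h$ gaps and is expected to produce $ge^s$, so we define its \emph{slack} as
\[
y=h\ln2-s.
\]
A step of duration $\tau$ changes the slack by $\xi=\tau-\ln2$. The algorithm splits as long as the slack holds up, and doubles the sample size when it does not.

\paragraph{Initialization.} Let $k=\lceil CL/\lambda\rceil$ for a large constant $C$. Let $h_0$ be the largest integer with $k2^{h_0}\le m$, and let $g_0=\lfloor m/2^{h_0}\rfloor\in[k,2k)$. Lay out $g_0$ cells of height $h_0$, separated by $g_0-1$ single positions. Place the first $g_0-1$ elements in the single positions using \Dense. Then start the clock and open a block with parameters $(g_0,h_0,s_0)$ and slack $y_0$.

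\paragraph{Division rule.} Each line of descent of blocks passes through \emph{phases} $i=0,1,\dots$, and in phase $i$ it has $g=2^ig_0$. Let $d_i=2^{-i/4}y_0/20$. If after a step the slack is more than $d_i$ below its value at the start of phase $i$, keep the block and begin phase $i+1$. Otherwise split.

\paragraph{Overflow.} The positions chosen so far are \emph{nominal}. An element that overflows has nominal position $1$. Every element is actually placed at the first free position at or to the right of its nominal one.

\subsection{The Analysis}

The first lemma reduces the cost of the block procedure to a question about one random walk. It applies to any division rule that depends only on the durations of the steps along the line of descent. Given such a rule, let $\Pr^*$ be the law of the sequence $(g_j,s_j)_{0\le j\le h_0}$ in which $s_{j+1}=s_j-\tau_j$, the duration $\tau_j$ is a sum of independent exponential variables of rates $g_j+1,\dots,2g_j$, and $g_{j+1}\in\{g_j,2g_j\}$ follows the rule.

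Consider an element $b$ that arrives in the range of a block $B$ after its opening and does not overflow. Let $r_B(b)\in[g]$ be the index of the gap of $B$ that contains $b$, and let $q_B(b)\in[g]$ be the index of the cell that contains its nominal position. Put $\Delta_B=\sum_b|r_B(b)-q_B(b)|$.

\begin{lemma}[Placement Cost]\label{lem:place}
Run the block procedure from a block $B_0$ with parameters $(g_0,h_0,s_0)$. Let $V$ be the number of elements that overflow, and let $K$ be the number of inversions among the others in their nominal positions. Then
\[
\Ex[K+\Delta_{B_0}]=O\Big(g_0e^{s_0}\,\Ex^*\sum_{j<h_0}\sqrt{g_j}\Big),\qquad
\Ex V=g_0e^{s_0}\,\Ex^*(1-e^{-s_{h_0}})^+.
\]
\end{lemma}

\begin{proof}
The true duration $\tau$ of a step is a sum of exponentials of rates $g,\dots,2g-1$. Thus $\Ex[2e^{-\tau}]=1$, and weighting by $2e^{-\tau}$ raises each rate by one. The children of a block have $2g$ gaps in total. By induction on $j$, for every $\varphi\ge0$,
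\begin{equation}\label{eq:many}
\Ex\sum_{B\text{ of generation }j}g_Be^{s_B}\varphi(g_B,s_B)=g_0e^{s_0}\,\Ex^*\varphi(g_j,s_j).
\end{equation}
A block of height $0$ receives $g(e^s-1)^+$ elements in expectation, which gives the formula for $\Ex V$.

Elements in disjoint ranges are never inverted. Hence $K=\sum_BK_B$, where $K_B$ counts the inversions between a member of the sample $S$ of $B$ and a later element in the range of $B$. If $h=0$ or $s\le0$, then $K_B=\Delta_B=0$. Fix any other block and condition on the history up to its opening. The $g-1$ old elements that separate its gaps, together with the future arrivals in its range, are ordered like independent uniform points of $[0,1]$. This order is independent of $\tau$.

The inversions inside $S$ number $O(g^{3/2})$ in expectation. The members of $S$ also contribute $O(g^{3/2})$ to $\Ex\Delta_B$. Indeed, the rank of a member within $S$ differs by $O(\sqrt g)$ on average both from its gap index (by binomial deviations) and from its cell index (by Proposition~\ref{prop:abp}). These bounds hold even if we count members that arrive after the horizon.

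Now let $b$ arrive after the step, in the $r'$-th of the $2g$ new gaps, and let its position be in the $q'$-th new cell. Write $r=r_B(b)$ and $q=q_B(b)$. Let $u$ members of $S$ be smaller than $b$, and let $v$ of them be to its left. Then $r'=r+u$, $q=\lceil q'/2\rceil$ and $v=\lfloor q'/2\rfloor$. Therefore
\[
\max\{|r-q|,\ |u-v|\}\le\tfrac12|r'-q'|+\tfrac12|u-r|+\tfrac12.
\]
Whether or not the block is split, $|r'-q'|$ is the contribution of $b$ to $\Delta_{B'}$, where $B'$ is the child containing $b$. The quantities $|u-r|$ and $\chi_S(u)$ depend on $b$ only through its new gap. A uniformly random new gap is the gap of one more uniform point. For such a point, $\Ex|u-r|=O(\sqrt g)$. Moreover, $u$ is uniform on $\{0,\dots,g\}$ and independent of the order within $S$, so $\Ex\chi_S(u)=O(\sqrt g)$. Each new gap receives at most $e^{s-\tau}$ elements in expectation, and $\Ex[2ge^{s-\tau}]=ge^s$. Using~\eqref{eq:cross}, we get
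\[
\max\{\Ex\Delta_B,\ \Ex K_B\}\le\tfrac12\,\Ex\sum_{B'\text{ child of }B}\Delta_{B'}+O(g^{3/2}e^s).
\]
Sum over all blocks. Because of the factor $1/2$, both $\Ex\sum_B\Delta_B$ and $\Ex K$ are $O(\Ex\sum_Bg_B^{3/2}e^{s_B})$, where the last sum is over blocks of positive height. Now apply~\eqref{eq:many}.
\end{proof}

Under $\Pr^*$, a step with sample size $g$ satisfies, for all $\theta\ge0$,
\begin{equation}\label{eq:mgf}
\Ex^*e^{-\theta\xi}=2^\theta\prod_{i=g+1}^{2g}\frac{i}{i+\theta}\le\exp\Big(\frac{\theta+\theta^2}{g}\Big).
\end{equation}
Here we used $\ln(1+x)\ge x-x^2/2$, $\sum_{i=g+1}^{2g}1/i\ge\ln2-1/g$ and $\sum_{i>g}i^{-2}\le1/g$.

\begin{lemma}[Control of the Slack]\label{lem:slack}
With the initialization and division rule above, $\Ex^*\sum_{j<h_0}\sqrt{g_j}=O(L\sqrt{g_0})$ and $\Ex V=O(1/\min\{1,\eps\})$.
\end{lemma}

\begin{proof}
We have $h_0\le2L$, since $m/k\le2e^L$ when $\eps\le1$ and $m\le n^{4/3}$ always. Put $\bar y=\ln(1+\eps)$, so that $\lambda=\Theta(\min\{\bar y,\bar y^2\})$. By~\eqref{eq:horizon}, $y_0=\bar y+O(g_0^{-1/2})$. Taking $C$ large therefore gives $\bar y/2\le y_0\le2\bar y$ and
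\begin{equation}\label{eq:g0}
g_0\min\{y_0,y_0^2\}\ge C'L,
\end{equation}
where $C'$ is as large a constant as we wish.

Suppose that phase $i$ has begun, and put $g=2^ig_0$ and $d=d_i$. Take $\theta=3/d$. By~\eqref{eq:g0}, $h_0(\theta+\theta^2)/g\le1$. By~\eqref{eq:mgf} and the maximal inequality for nonnegative supermartingales, the slack drops by more than $d$ during the phase with probability at most $e^{-\theta d+1}=e^{-2}$. So phase $i$ is reached with probability at most $e^{-2i}$, and $\Ex^*\sqrt{g_j}\le\sqrt{g_0}\sum_i2^{i/2}e^{-2i}=O(\sqrt{g_0})$. This proves the first claim.

For the second, the total drop in phase $i$ is at most $2d_i+(-\xi-d_i)^+$, where $\xi$ is the last increment of the phase. Also $\sum_i2d_i<y_0$. At height $0$ the slack equals $-s_{h_0}$. Hence $s_{h_0}$ is at most the sum of $(-\xi-d_i)^+$ over all steps, each taken with its own phase $i$. For one step, use~\eqref{eq:mgf} with $\theta=gd/4\ge1$:
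\[
\Ex^*(-\xi-d)^+\le\frac1\theta\exp\Big(-\theta d+\frac{2\theta^2}g\Big)=\frac4{gd}\,e^{-gd^2/8}\le\min\{1,y_0\}\,e^{-2L}.
\]
The last inequality follows from $gd\ge g_0y_0/20$, $gd^2\ge g_0y_0^2/400$ and~\eqref{eq:g0}. Lemma~\ref{lem:place} now gives $\Ex V=O(nL\min\{1,\eps\}e^{-2L})$, and $e^L=n\min\{1,\eps\}^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dense}]
By~\eqref{eq:horizon}, $g_0e^{s_0}=O(n)$. The two lemmas give $\Ex[K+\Delta_{B_0}]=O(nL\sqrt{g_0})$. By~\eqref{eq:cross}, the first $g_0-1$ elements add $\Ex\Delta_{B_0}+O(g_0^{3/2}e^{s_0})$ nominal inversions in expectation.

It remains to pass from nominal to actual positions. In linear probing, exchanging two consecutive insertions does not change the set of occupied positions. So this set and the total displacement do not depend on the order of insertion (see~\cite[Section~6.4]{Knuth}). Imagine inserting the overflowing elements last. Then no other element is displaced, and each overflowing one lands in $[n]$. Thus the algorithm never runs past position $m$, and the total displacement is at most $nV$. Two elements that do not overflow change order only if one is displaced past the nominal position of the other, which happens for at most $nV$ pairs. At most $nV$ further pairs involve an overflowing element. The expected cost is therefore $O(nL\sqrt{g_0}+n/\min\{1,\eps\})=O(nL^{3/2}/\sqrt\lambda)$.
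\end{proof}

\subsection{A Tight Lower Bound}

Let $p_1<\dots<p_n$ be the positions occupied at the end, and let $F:[0,n]\to[0,m]$ be the piecewise linear function with $F(0)=0$ and $F(i)=p_i$. Its slope is at least $1$ everywhere and at most $1+\eps$ on average. Define $q(a)$ by $\pi(a)=F(q(a))$, and let $d(a)=|q(a)-\rk(a)|$. Then $\sum_ad(a)$ is the footrule, so it suffices to bound its expectation from below.

The intervals of \emph{level} $j$ are the $2^j$ equal parts of $[0,n]$. For such an interval $J$, let $F_J$ be the affine function that agrees with $F$ at the endpoints of $J$, let $f_J$ be its slope, and put
\[
\beta(J)=\frac{\max_{x\in J}|F(x)-F_J(x)|}{f_J|J|}.
\]
Since $F(x)-x$ is nondecreasing, $\beta(J)\le1-1/f_J\le\min\{1,f_J-1\}$. The next lemma is deterministic.

\begin{lemma}[Flatness]\label{lem:flat}
There is a constant $C_1$ such that, for every $\ell\ge1$, the fraction of level-$j$ intervals with $\beta(J)^2>C_1\lambda/\ell$, averaged over $0\le j<\ell$, is at most $10^{-4}$.
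\end{lemma}

\begin{proof}
Write the slopes of the two halves $J',J''$ of $J$ as $(1\pm\eta_J)f_J$, with $\eta_J\ge0$. The functions $F_{J'}$ and $F_{J''}$ differ from $F_J$ by at most $\eta_Jf_J|J|/2$ on their halves. Therefore
\[
\beta(J)\le\frac{\eta_J}2+\frac{1+\eta_J}2\max\{\beta(J'),\beta(J'')\}\le\eta_J+\frac12\max\{\beta(J'),\beta(J'')\}.
\]
Squaring with $(a+b)^2\le3a^2+\frac32b^2$ gives $\beta(J)^2\le3\eta_J^2+\frac34\cdot\frac12(\beta(J')^2+\beta(J'')^2)$.

Choose a uniform point of $[0,n]$, and let $f_j,\eta_j,\beta_j$ refer to the level-$j$ interval containing it. Then $f_j$ is a martingale with $f_j\ge1$ and $f_0\le1+\eps$. Summing the last inequality up to a stopping time $\sigma\le\ell$ and rearranging gives
\begin{equation}\label{eq:square}
\Ex\sum_{j<\sigma}\beta_j^2\le12\,\Ex\sum_{j<\sigma}\eta_j^2+3\,\Ex\beta_\sigma^2.
\end{equation}

If $\eps\ge1$, take $\sigma=\ell$. The expected change of $\ln f_j$ in one step is $\frac12\ln(1-\eta_j^2)\le-\eta_j^2/2$. So $\Ex\sum_{j<\ell}\eta_j^2\le2\ln(1+\eps)$, and~\eqref{eq:square} is $O(\lambda)$.

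If $\eps<1$, let $\sigma$ be the first $j$ with $f_j-1>10^5\eps$, or $\ell$ if this is smaller. Then $\Pr(\sigma<\ell)\le10^{-5}$ by the maximal inequality. The nonnegative quantity $f_j-1$ at most doubles in a step, so $\beta_\sigma\le f_\sigma-1=O(\eps)$. Also $\eta_j\le|f_{j+1}-f_j|$, so orthogonality of martingale increments gives $\Ex\sum_{j<\sigma}\eta_j^2\le\Ex(f_\sigma-1)^2=O(\eps^2)$. Again~\eqref{eq:square} is $O(\lambda)$.

In both cases Markov's inequality bounds the average fraction by $10^{-5}+O(1/C_1)$.
\end{proof}

Set $B=200$, $\delta=1/400$, $\ell=\lfloor L\rfloor$ and $k=\lfloor\delta^2\ell/(B^2C_1\lambda)\rfloor$. Assume for now that $k$ exceeds a large constant. For $0\le j<\ell$, put
\[
t_j=Bk2^j,\qquad\theta_j=\delta\sqrt k\,n/t_j.
\]
Since $n\lambda\ge e^L/2$ and $L$ is large, $t_j\le n/4$. Call a level-$j$ interval $J$ \emph{rough} if $\beta(J)|J|>\theta_j$, that is, if $\beta(J)>\delta/(B\sqrt k)$. By Lemma~\ref{lem:flat} and the choice of $k$, for at least half of the levels the expected fraction of rough intervals is at most $2\cdot10^{-4}$. Call these levels \emph{good}.

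\begin{lemma}\label{lem:level}
If level $j$ is good, the expected number of elements with $d(a)>\theta_j$ is at least $t_j/12$.
\end{lemma}

\begin{proof}
Write $t=t_j$, $\theta=\theta_j$ and $\nu=n/t\ge4$. Level-$j$ intervals have length $Bk\nu$. Choose $i$ uniformly from $[t-2k]$, and let $u_1,u_2,u_3$ be the $i$-th, $(i+k)$-th and $(i+2k)$-th smallest of the first $t$ elements. Let $r_1,r_2,r_3$ be their true ranks, and let $M=r_3-r_1$. Let $\rho$ be the point of $[0,1]$ closest to
\[
\rho_0=\frac{\pi(u_2)-\pi(u_1)}{\pi(u_3)-\pi(u_1)}.
\]
The number $\rho$ depends only on $i$ and the relative order of the first $t$ elements. The set of their true ranks is a uniform $t$-subset of $[n]$, independent of both. Let $J$ be a level-$j$ interval containing $r_1$. We claim that the following four events hold together with probability at least $1/2$.
\begin{enumerate}[(a)]
\item $k\nu\le M\le3k\nu$. By Proposition~\ref{prop:order} and Chebyshev's inequality, this fails with probability $O(1/k)\le0.1$.
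\item $|r_2-r_1-\rho M|>4\theta$. By Proposition~\ref{prop:order}, given (a) this fails with probability at most $(8\theta+1)\cdot2\sqrt k/(k\nu/2)\le32\delta+k^{-1/2}\le0.1$.
\item $r_1$ is more than $4k\nu$ away from both endpoints of $J$. At most $9n/B$ ranks violate this. The element $u_1$ is uniform over a subset of at least half of the first $t$ elements, and each of $a_1,\dots,a_t$ has a uniform rank. So this fails with probability at most $18/B\le0.1$.
\item $J$ is not rough. Roughness may be correlated with the early elements, so we argue as follows. The number $n_I$ of the first $t$ elements with rank in a level-$j$ interval $I$ is hypergeometric with mean at most $2Bk$, and hence $\Ex n_I^2\le(3Bk)^2$. By Cauchy--Schwarz, the failure probability is at most
\[
\frac2t\,\Ex\sum_{I\text{ rough}}n_I\le\frac2t\sqrt{2\cdot10^{-4}\cdot2^j}\,\sqrt{2^j(3Bk)^2}\le0.1.
\]
\end{enumerate}

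Suppose that (a)--(d) hold and that $d(u_1),d(u_2),d(u_3)\le\theta$. By (a) and (c), each $q(u_e)$, $e=1,2,3$, lies in $J$. By (d), the number $z_e=F_J^{-1}(\pi(u_e))$ is within $\theta$ of $q(u_e)$, and so within $2\theta$ of $r_e$. Since $F_J$ is affine, $z_2=(1-\rho_0)z_1+\rho_0z_3$. Also $z_3>z_1$, because $M>4\theta$.

If $\rho_0\in[0,1]$, it follows that $|r_2-r_1-\rho M|\le4\theta$. If $\rho_0<0$, then $z_2<z_1$, so $0<r_2-r_1\le4\theta$ and the same inequality holds with $\rho=0$. The case $\rho_0>1$ is symmetric. Each case contradicts (b).

So with probability at least $1/2$ one of the three elements has $d(u_e)>\theta$. Each is uniform over a set of at least $t/2$ elements, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dense}]
Since $\theta_{j+1}=\theta_j/2$, every element satisfies $d(a)\ge\sum_{j:\theta_j<d(a)}\theta_j/2$. By Lemma~\ref{lem:level},
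\[
\Ex\sum_ad(a)\ge\sum_{j\text{ good}}\frac{t_j\theta_j}{24}\ge\frac{\delta}{48}\,n\ell\sqrt k=\Omega(nL^{3/2}/\sqrt\lambda).
\]
We assumed that $k$ exceeds a large constant. If it does not, then $\lambda=\Omega(L)$, so $\eps>1$ and the claimed bound is $\Omega(n\log n)$. This follows by monotonicity from the lower bound at $m=\lceil n^{4/3}\rceil$, which is proved independently in Section~\ref{sec:sparselb}.
\end{proof}

\section{Sparse Secretary Ranking}\label{sec:sparse}

Recall $\mu$, $H$ and $W$ from~\eqref{eq:params}.

\begin{theorem}\label{thm:sparse}
If $n^{4/3}\le m\le n^A$, then $\displaystyle\OPT(n,m)=\Theta\Big(\frac{n\,\Ex(\Poi(\mu)-H)^+}{\log(2+W)}\Big)$.
\end{theorem}

\subsection{Description of the Algorithm}

We can no longer afford $n$ inversions for each overflow. So we append to every cell of height $h\ge1$ a \emph{reserve} of $R_h=\lceil2^{0.9h}\rceil$ positions, after its right subcell. A cell still has $O(2^h)$ positions, so the array holds a cell of height $h_0=H-O(1)$. Start the clock at once, so that $g_0=1$ and $s_0=\ln n+O(1)$, and give this top cell to the only gap. Note that $h_0\ge1.9s_0$ and $R_{h_0}\ge n$.

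The \emph{height} of a gap is the height of the cell it owns. Under the \emph{tree rule}, an element that arrives in a gap goes to the root of its cell, and the two new gaps receive the two subcells. Let
\[
\gamma=W^{-1/2}\ \text{ if }W\ge e^{36},\qquad\gamma=1/5\ \text{ otherwise}.
\]
Each line of descent of gaps goes through up to three stages. If $\gamma=1/5$, the second stage is empty.

\paragraph{Stage 1.} Use the tree rule until a gap is created with $h\le(2-\gamma)s+2$. That gap enters Stage~2. The initial gap does not satisfy this inequality: when $W\ge e^{36}$ we have $2s_0-h_0\le\mu/W+O(1)<\gamma s_0-2$.

\paragraph{Stage 2.} Let $T=\lfloor\frac13\ln(1/\gamma)\rfloor\ge6$. From the moment a gap enters this stage, divide time into \emph{epochs} of length $T$ for it and its descendants. Continue to use the tree rule, with one addition.

Consider a gap of height $h$ at the start of an epoch, and let $u$ be the first element to arrive in it. Call the epoch \emph{lopsided} for this gap if, at its end, the gap just right of $u$ (the \emph{rich} gap) has height $h-1$ and the gap just left of $u$ (the \emph{poor} gap) has height $h-T$. In that case toss a coin, whose bias is fixed in Lemma~\ref{lem:borrow}. On heads, \emph{borrow}: the poor gap abandons its cell and takes the left subcell of the rich gap's cell, and the rich gap keeps the right subcell. Both now have height $h-2$. Every later element in the poor gap will be inverted with $u$, and the move creates no other inversion.

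As soon as a gap has $h\le1.8s+2$, it \emph{switches} to Stage~3 and takes no further part in borrowing. We still compute heights for it and its descendants by the rules of Stage~2, only to decide which epochs are lopsided. If the poor gap of an epoch has not switched (nor has an ancestor), then neither has the rich one, which was created with the same $h$ and $s$ as an ancestor of the poor gap. So the move is possible whenever the poor gap needs it. If only the rich gap is still in Stage~2, it gives up its left subcell anyway.

\paragraph{Stage 3.} Run the block procedure in the cell of the switching gap, which we call a \emph{switch cell}. Start with $g=1$, keep the block for the first ten steps, and always split afterwards. An element that overflows goes to the reserve of the smallest cell that contains the switch cell (or equals it) and whose reserve is not full. The top reserve has room for all $n$ real elements, and in the analysis we treat it as unlimited.

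\subsection{The Analysis}

Heights fall by at most one at a time. So a gap enters Stage~2 with $h>(2-\gamma)s+1$, and it switches with $1.8s+1<h\le1.8s+2$.

\begin{lemma}[Switching Cost]\label{lem:switch}
If a gap switches with remaining time $s$, the expected number of inversions among the elements that later arrive in it is $O((s+1)e^s)$.
\end{lemma}

\begin{proof}
There are $O(s+1)$ generations of blocks, all with $g\le2^{10}$. So Lemma~\ref{lem:place} gives the bound for elements that do not overflow. The initial slack is $h\ln2-s\ge0.24s$. By~\eqref{eq:mgf} with $\theta=20$, the final slack is negative with $\Pr^*$-probability at most
\[
\exp\big(-4.8s+420(2+h/2^{10})\big)=O(e^{-3s}).
\]
Lemma~\ref{lem:place} then gives $\Ex V=O(e^{-2s})$. If $N$ elements arrive in the gap, at most $N^2\mathbf 1[V\ge1]$ pairs involve an overflow. The expectation of this is at most $\sqrt{\Ex N^4\cdot\Ex V}=O(e^s)$.
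\end{proof}

For the first two stages we follow a \emph{marked} gap. For a process started from one gap with remaining time $s$, define $\Ex^*\varphi=e^{-s}\,\Ex\sum_G\varphi(G)$, where $G$ runs over the gaps at the horizon. This is the change of measure in~\eqref{eq:many} with $g=1$. Under $\Pr^*$, the line of descent of the marked gap is split at the times of a Poisson process $N(\cdot)$ of rate $2$. A gap with remaining time $s'$ has $e^{s'}$ expected descendants at the horizon. So, summing over the gaps $G$ that enter a given stage, with remaining times $s_G$,
\begin{equation}\label{eq:line}
\Ex\sum_Ge^{s_G}\varphi(s_G)=e^s\,\Ex^*\big[\varphi(\text{remaining time at entry});\ \text{the marked line enters}\big].
\end{equation}

\begin{lemma}[Borrowing Cost]\label{lem:borrow}
Suppose that a gap leaves Stage~1 with remaining time $s_1$. For a suitable coin, the inversions caused by borrowing among its descendants, together with the costs in Lemma~\ref{lem:switch} of its descendants, have expectation
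\[
O\Big(e^{s_1}\Big(\frac{\gamma s_1}{\log(1/\gamma)}+\frac1\gamma\Big)\Big).
\]
\end{lemma}

\begin{proof}
If $\gamma=1/5$, this is Lemma~\ref{lem:switch}. Otherwise, let $u$ arrive at time $T-v$ of an epoch. The epoch is lopsided if, in the remaining time $v$, the gap right of $u$ is never split and the gap adjacent to $u$ on the left is split exactly $T-1$ times. This has probability
\[
\int_0^Te^{-(T-v)}\,e^{-v}\,\frac{e^{-v}v^{T-1}}{(T-1)!}\,dv=e^{-T}\,\Pr(\Poi(T)\ge T)\ge\frac{e^{-T}}2.
\]
Under $\Pr^*$, the probability that the epoch is lopsided and the marked line passes through the poor gap is $e^{-T}$ times this, and the same holds for the rich gap. Put $p=2\gamma T/(T-3)$, so that $p\le4\gamma\le e^{-2T}/2$. Choose the coin so that each of these two events occurs together with heads with probability exactly $p$.

The changes $\Gamma_1,\Gamma_2,\dots$ that borrowing makes to the marked height at the ends of the epochs are then independent. Each equals $T-2$ with probability $p$, equals $-1$ with probability $p$, and is $0$ otherwise. Thus $\Ex^*\Gamma_i=2\gamma T\le1$ and $\Ex^*\Gamma_i^2\le1$.

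An element pays one inversion for each epoch in which an ancestor of its gap was a poor gap that moved. These inversions number at most $e^{s_1}ps_1/T$ in expectation, which is the first term.

For the second term, let
\[
M=\max_{x\le s_1}|N(x)-2x|+\max_{j\le s_1/T}\Big|\sum_{i\le j}(\Gamma_i-2\gamma T)\Big|.
\]
By Doob's inequality, $\Ex^*M^2=O(s_1)$. The initial height exceeds $(2-\gamma)s_1+1$. So the marked height at remaining time $s$ is at least
\[
(2-\gamma)s_1+1-(2-2\gamma)(s_1-s)-2\gamma T-M\ \ge\ \gamma s_1+1.9s-M.
\]
If the marked line switches at remaining time $s_2$, this height is at most $1.8s_2+2$. Hence
\[
s_2\le20+10(M-\gamma s_1)\le20+\frac{10M^2}{4\gamma s_1}.
\]
It follows that $\Ex^*[s_2+1;\text{ the line switches}]=O(1/\gamma)$. Now apply Lemma~\ref{lem:switch} and~\eqref{eq:line}.
\end{proof}

Next we bound how often Stage~1 ends. Put
\[
\Psi=\Ex(\Poi(2s_0)-h_0+3)^+,\qquad\Pi=\Pr(\Poi(2s_0)\ge h_0-3).
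\]
Suppose that the marked line leaves Stage~1 with height $h_1$ and remaining time $s_1$. Given this, $N(s_0)-h_0+3$ is distributed as $\Poi(2s_1)-h_1+3$. That variable has mean at least $\gamma s_1+1$, and it is nonnegative with probability $\Omega(1)$. Therefore
\begin{equation}\label{eq:leave}
\Ex^*[\gamma s_1;\text{ the line leaves Stage 1}]\le\Psi,\qquad\Pr^*(\text{the line leaves Stage 1})=O(\Pi).
\end{equation}

\begin{lemma}[Reserve Cost]\label{lem:reserve}
The expected number of inversions not counted in Lemma~\ref{lem:borrow} is $O(n\Pi)$.
\end{lemma}

\begin{proof}
The \emph{home} of an element is its switch cell if it arrives in Stage~3, and the cell of its gap otherwise. An element \emph{belongs} to every cell that contains its home. Let $N_Q$ elements belong to the cell $Q$.

If every Stage~3 element were placed inside its home, the only inversions would be those within a switch cell and those caused by borrowing. Moving an element to the reserve of a larger cell $Q$ can change its order only relative to elements that belong to $Q$, or to elements placed in the reserve of a still larger cell, to which it belongs itself. So we may charge $N_Q^2$ to each cell $Q$ whose reserve receives an element from a smaller switch cell. If $Q$ has height $h$, this requires the reserve of one of its subcells to be full, and hence $N_Q>R_{h-1}$.

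Such a cell $Q$ was first owned by a gap that had not switched, at a remaining time $s$ with $h>1.8s$. The elements that belong to $Q$ arrive in that gap or in at most one poor gap that later moves into $Q$ from outside. So $N_Q$ is at most the sum of two variables, each dominated by a geometric variable of mean $e^s\le2^{0.81h}$. Since $R_{h-1}\ge2^{0.9(h-1)}$, the expected charge, given the history when $Q$ is first owned, is $O(\exp(-2^{h/20}))$.

A gap that enters Stage~2 at remaining time $s_1$ leads to $O(e^{s_1})$ owned cells in expectation. By~\eqref{eq:line} and~\eqref{eq:leave}, all such cells are charged $O(n\Pi)$ in total. In Stage~1, the expected number of owned cells of height $h$ is at most
\[
e^{s_0}\,\Pr(\Poi(2s_0)\ge h_0-h)\le n\,e^{O(h)}\,\Pi.
\]
Here we used that $\Pr(\Poi(2s_0)=d-1)=O(\Pr(\Poi(2s_0)=d))$ for $d\le h_0=O(s_0)$. The series $\sum_he^{O(h)}\exp(-2^{h/20})$ converges, which proves the lemma.
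\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sparse}]
By Lemmas~\ref{lem:borrow} and~\ref{lem:reserve}, together with~\eqref{eq:line} and~\eqref{eq:leave}, the expected cost is $O(n\Psi/\log(1/\gamma)+n\Pi/\gamma)$. Proposition~\ref{prop:poisson} gives $\Psi=\Theta(\Ex(\Poi(\mu)-H)^+)$ and $\Pi=O(\Psi/(2+W))$. Since $1/\gamma=\Theta(\sqrt{2+W})$, the first term dominates and has the claimed order.
\end{proof}

\subsection{A Tight Lower Bound}\label{sec:sparselb}

Fix $t$ with $n/2\le t<n$. Let $x=a_{t+1}$, and let $c$ be the number of earlier elements inverted with $x$. It suffices to show that
\begin{equation}\label{eq:goal}
\Ex c=\Omega\big(\Ex(\Poi(\mu)-H)^+/\log(2+W)\big).
\end{equation}
In this section, time is the number of arrivals. Let $\F_j$ record the relative order of $x,a_1,\dots,a_j$. Let $c_j(p)$ be the number of elements among $a_1,\dots,a_j$ that would be inverted with $x$ if $x$ were placed at $p$. Let $D(i,i')$ count the $j\in(i,i']$ for which $a_j$ is adjacent to $x$ among $x,a_1,\dots,a_j$. It is a sum of independent Bernoulli variables with means $2/(j+1)$, and it is independent of $\F_i$.

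The next lemma is the volume argument from searching with lies~\cite{Ber,RMKWS}, in convex form.

\begin{lemma}[Volume]\label{lem:volume}
Let $0\le\zeta\le1$ and $r=(1+\zeta)/2$, and let $I$ be a set of positions determined by $\F_i$. Let $Z_j$ be the sum of $\zeta^{c_j(p)}$ over the $p\in I$ that are free at time $j$, with $0^0=1$. For every convex nonincreasing $f\ge0$ and $i\le i'\le t$,
\[
\Ex[f(Z_{i'})\mid\F_i]\ge\Ex f\big(|I|\,r^{D(i,i')}\big),
\]
where the right side averages over $D(i,i')$ only.
\end{lemma}

\begin{proof}
Always $Z_j\le Z_{j-1}$. Given $\F_{j-1}$, the element $a_j$ falls immediately below $x$ with probability $1/(j+1)$, and immediately above $x$ with the same probability. The algorithm has not seen $x$, so it gives $a_j$ the same position in both cases. Every other position is on the wrong side of $a_j$ in exactly one of them. The two values of $Z_j$ therefore average at most $rZ_{j-1}$. By Jensen's inequality, $\Ex[f(Z_j)\mid\F_{j-1}]\ge\Ex f(Z_{j-1}r^{D(j-1,j)})$. The right side is again a convex nonincreasing function of $Z_{j-1}$. So we can induct backwards from $i'$, and finally use $Z_i\le|I|$.
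\end{proof}

Take $I=[m]$ and $0<\zeta\le1/2$. Since $x$ is placed at a free position, $\zeta^c\le Z_t$. Applying the lemma to $f(z)=(\log_2(1/z))^+$ and using $\log_2(1+\zeta)\le2\zeta$, we get
\begin{equation}\label{eq:liar}
\Ex c\ge\frac{\Ex\big((1-2\zeta)D-H\big)^+}{\log_2(1/\zeta)},\qquad\text{where }D=D(0,t).
\end{equation}

If $H\le\mu-\sqrt\mu$, choose $\zeta=(\mu-H)/(8\mu)$. Since $\Ex D=\mu-O(1)$, the numerator in~\eqref{eq:liar} is $\Omega(\mu-H)$. Also $1/\zeta\le16W$. By Proposition~\ref{prop:poisson}, this proves~\eqref{eq:goal}.

From now on let $H>\mu-\sqrt\mu$, and put $w=\lceil W\rceil$ and $\varpi=\Pr(\Poi(\mu)=\lceil H\rceil)$. By Proposition~\ref{prop:poisson}, the goal is $\Ex c=\Omega(w^2\varpi/\log(2+w))$. By Propositions~\ref{prop:poisson} and~\ref{prop:depth}, $D$ takes each integer value within $O(w)$ of $H$ with probability $\Theta(\varpi)$. Fix a large constant $w_0$. Two ranges of $w$ are immediate.
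\begin{itemize}
\item If $w\le w_0$, take $\zeta=0$ and $I=[m]$. Then $c\ge(1-Z_t)^+$, and Lemma~\ref{lem:volume} gives $\Ex c\ge\frac12\Pr(D\ge H+1)=\Omega(\varpi)$.
\item If $w\ge\mu^{1/4}$, take $\zeta=1/\mu$ in~\eqref{eq:liar}. The event $H+2w\le D\le H+3w$ has probability $\Omega(w\varpi)$, and on it $(1-2\zeta)D-H\ge w$. Also $\log\mu=O(\log w)$.
\end{itemize}

The range $w_0<w<\mu^{1/4}$ remains. Here~\eqref{eq:liar} loses too much, because it lets the algorithm choose its lies among all $\Theta(\mu)$ adjacent elements. We show that in effect only the last $O(w^3)$ of them are available. Put
\[
i_1=\lfloor te^{-w^3}\rfloor,\qquad i_2=i_1+4w(i_1+2),\qquad D_1=D(0,i_1),\qquad D_2=D(i_2,t),\qquad\nu=\Ex D_2.
\]
Then $i_1=n^{1-o(1)}$, and $\nu=2w^3-\Theta(\log w)$ lies in $[w^3,2w^3]$. Let $r=(1+1/\nu)/2$ and define
\[
\varphi(z)=\frac{\big(-\log_2(z+2^{-w})\big)^+}{\log_2\nu},\qquad\Lambda(z)=\Ex\varphi(zr^{D_2}).
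\]
Both functions are convex, nonincreasing and at most $w$.

\begin{lemma}\label{lem:fence}
Let $I$ be the set of positions $p$ that are free at time $i_1$ and have $c_{i_1}(p)=0$. Then $\Ex[c\mid\F_{i_1}]=\Omega(\min\{1/w,\Lambda(|I|)\})$.
\end{lemma}

\begin{proof}
Let $G$ be the gap of $a_1,\dots,a_{i_1}$ that contains $x$, and let $Y$ elements arrive in $G$ during $(i_1,i_2]$. Given $\F_{i_1}$, the count $Y$ comes from a P\'olya urn that starts with $2$ of $i_1+2$ balls. So $\Ex Y=8w$ and $\Ex Y^2\le2(\Ex Y)^2$. By the Paley--Zygmund and Markov inequalities, $4w\le Y\le128w$ with probability at least $1/16$. Condition further on a relative order of $a_1,\dots,a_{i_2}$ for which this holds. Then $x$ is uniform over the $Y+1$ parts of $G$.

Suppose first that one of these $Y$ elements, say $a$, was placed outside $I$. Then $a$ is inverted with some element $u$ among the first $i_1$. With probability at least $1/(Y+1)$, the element $x$ lies between $u$ and $a$. It is then inverted with one of them wherever it is placed, so $c\ge1$.

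Suppose instead that all $Y$ elements were placed in $I$. With probability at least $1/2$, at least $w$ of them lie on each side of $x$; assume this. The set $I$ consists of all the positions of some interval that were free at time $i_1$. So if $x$ is placed outside $I$, then $c\ge w$. If it is placed in $I$, then $\nu^{-c}\le Z_t$, where $Z_t$ is defined with $\zeta=1/\nu$. Either way $c\ge\varphi(Z_t)$. Lemma~\ref{lem:volume}, started at time $i_2$, gives $\Ex[c\mid\F_{i_2}]\ge\Lambda(|I|)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:goal} for $w_0<w<\mu^{1/4}$]
Let $z_0=2^{\nu+w^{7/4}}$. By the Chernoff bound,
\[
\Lambda(z_0)\le w\,\Pr(D_2>\nu+w^{7/4})\le we^{-\sqrt w/6}\le1/w.
\]
Hence $\min\{1/w,\Lambda(z)\}\ge\Lambda(z+z_0)$, and the right side is convex in $z$. Combine Lemma~\ref{lem:fence} with Lemma~\ref{lem:volume}, applied from time $0$ to time $i_1$ with $\zeta=0$. This gives
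\[
\Ex c=\Omega\Big(\Ex\varphi\big((m2^{-D_1}+z_0)\,r^{D_2}\big)\Big),
\]
where $D_1$ and $D_2$ are independent. Let $\mathcal E$ be the event that
\[
H+2w\le D_1+D_2\le H+3w\qquad\text{and}\qquad\nu+w^2/4\le D_2\le2\nu.
\]
On $\mathcal E$ we have $r^{D_2}\le e^22^{-D_2}$. So the argument of $\varphi$ is at most $e^2(2^{-2w}+2^{w^{7/4}-w^2/4})\le2^{-w}$, and the value of $\varphi$ is $\Omega(w/\log w)$. It remains to show that $\Pr(\mathcal E)=\Omega(w\varpi)$.

In this range $1+1/(2w)\le H/\mu\le1+2/w$, so $\varpi\ge n^{-1/2}$ by Stirling's formula. By Proposition~\ref{prop:depth}, replacing $D_1$ by $\Poi(2\ln i_1)$ changes $\Pr(\mathcal E)$ by at most a constant factor. Replacing $D_2$ by $\Poi(\nu)$ changes it by at most $\sum_{j>i_2}4/j^2=n^{-1+o(1)}$, by the usual coupling of Bernoulli and Poisson variables.

After these replacements, $D_1+D_2$ is Poisson with mean $\mu'=\mu-\Theta(\log w)$. By Proposition~\ref{prop:poisson}, it lies in $[H+2w,H+3w]$ with probability $\Omega(w\varpi)$. Given such a value $d$ of the sum, $D_2$ is binomial with mean $\nu d/\mu'\in[\nu+w^2/2,\ \nu+6w^2]$ and variance $O(w^3)$. By Chebyshev's inequality, the second condition of $\mathcal E$ then holds with probability at least $1/2$.
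\end{proof}

Summing~\eqref{eq:goal} over $t$ completes the proof of Theorem~\ref{thm:sparse}, and with it the proof of the main theorem.

\section{Secretary Ranking without Inversions}\label{sec:zero}

Let $h_n$ be the height of the binary search tree built from $a_1,\dots,a_n$, and let $\alpha\approx4.311$ be the solution of $\alpha\ln(2e/\alpha)=1$ with $\alpha>2$. Reed~\cite{Reed} proved that
\[
\Ex h_n=\alpha\ln n-\frac{3}{2\ln(\alpha/2)}\ln\ln n+O(1),\qquad\Var(h_n)=O(1).
\]
Put $m^*=2^{\Ex h_n}$, which is about $n^{2.988}/(\log n)^{1.354}$. The first half of the next theorem is the observation of~\cite{ABP}, with Reed's second-order term retained. The second half shows that it cannot be improved.

\begin{theorem}\label{thm:zero}
If $m/m^*\to\infty$, some algorithm makes no inversion with probability $1-o(1)$. If $m/m^*\to0$, every algorithm makes an inversion with probability $1-o(1)$.
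\end{theorem}

\begin{proof}
The tree rule, without reserves, makes no inversion when $2^{h_n+1}-1\le m$. This gives the first claim.

For the second, condition on the search tree as an unordered tree labeled by arrival times. The left-right orientations at its internal nodes are then independent fair coins. Let $x$ be the earliest element of depth $h_n$. At each time before $x$ arrives, let $Z$ count the free positions at which $x$ would be inverted with no element placed so far. This number never increases. When an ancestor $a$ of $x$ arrives, neither the current value of $Z$ nor the position chosen for $a$ depends on the coin at $a$. That coin decides on which side of $a$ the element $x$ lies, so the expectation of $Z$ is at least halved. Hence $x$ can be placed without an inversion with conditional probability at most $m2^{-h_n}$. By Reed's theorem, this tends to $0$ in probability.
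\end{proof}

\appendix

\section{Poisson Estimates}

\begin{proposition}\label{prop:poisson}
Let $H=O(\mu)$ and $w=\lceil W\rceil$, and fix a constant $C$.
\begin{enumerate}[(i)]
\item Suppose that $H>\mu-\sqrt\mu$, and let $\varpi=\Pr(\Poi(\mu)=\lceil H\rceil)$. If $|\mu'-\mu|\le Cw$ and $|d-H|\le Cw$, then $\Pr(\Poi(\mu')\ge d)=\Theta(w\varpi)$ and $\Ex(\Poi(\mu')-d)^+=\Theta(w^2\varpi)$. For integer $d$, also $\Pr(\Poi(\mu')=d)=\Theta(\varpi)$.
\item Suppose that $H\le\mu-\sqrt\mu$. If $|\mu'-\mu|\le C$ and $|d-H|\le C$, then $\Ex(\Poi(\mu')-d)^+=\Theta(\mu-H)$, and $\mu-H\ge W$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), note that $w=O(\sqrt\mu)$ and $(|H-\mu|+\sqrt\mu)/\mu=\Theta(1/w)$. The ratio of the probabilities of $d+1$ and $d$ is $\mu'/(d+1)$. The derivative of $\ln\Pr(\Poi(\mu')=d)$ in $\mu'$ is $d/\mu'-1$. In the stated ranges, the logarithm of the ratio and the derivative are both $O(1/w)$. This gives the estimate for single values, for any constant $C$, and hence the lower bounds in the other two estimates. For $d\ge H+(C+4)w$, we have $d+1-\mu'=\Omega(|H-\mu|+\sqrt\mu)$, so the ratio is $1-\Omega(1/w)$. Summing geometric series gives the upper bounds.

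For (ii), the expectation lies between $\mu'-d$ and $\mu'-d+\sqrt{\mu'}$, and $W\le\sqrt\mu\le\mu-H$.
\end{proof}

\begin{proposition}\label{prop:depth}
Fix $\eta>1$. For large $i$ and integers $d$ with $\ln i\le d\le\eta\ln i$,
\[
\Pr(D(0,i)=d)=\Theta\big(\Pr(\Poi(2\ln i)=d)\big).
\]
\end{proposition}

\begin{proof}
The generating function of $D(0,i)$ is $\prod_{j=1}^i(j-1+2z)/(j+1)$. So the probability equals $2^d\genfrac[]{0pt}{}{i}{d}/(i+1)!$, where $\genfrac[]{0pt}{}{i}{d}$ is the unsigned Stirling number of the first kind. Hwang~\cite{Hwang} proved that, uniformly for $1\le d\le\eta\ln i$,
\[
\frac1{i!}\genfrac[]{0pt}{}{i}{d}=\frac{(\ln i)^{d-1}}{i\,(d-1)!}\Big(\frac1{\Gamma(1+(d-1)/\ln i)}+o(1)\Big).
\]
The last factor is $\Theta(1)$, and so is $d/\ln i$.
\end{proof}

\section{Anti-Concentration for Spacings of Ranks}

\begin{proposition}\label{prop:order}
Let $r_1,r_2,r_3$ be the $i$-th, $(i+k)$-th and $(i+2k)$-th smallest members of a uniform $t$-subset of $[n]$, and let $M=r_3-r_1$. Then $\Ex M=2k(n+1)/(t+1)$ and $\Var(M)\le(\Ex M)^2/(2k)$. Given $M$, every value of $r_2-r_1$ has probability at most $2\sqrt k/(M-2k+1)$.
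\end{proposition}

\begin{proof}
Represent the $n$ elements by independent uniform points of $[0,1]$, with the first $t$ points forming the subset. Then $M-2k$ is binomial with $n-t$ trials and a success probability drawn from $\mathrm{Beta}(2k,t+1-2k)$. With $p=2k/(t+1)$, its mean is $(n-t)p$ and its variance is $(n-t)p(1-p)(n+1)/(t+2)$. This gives the first two claims.

Given $M$, the variable $r_2-r_1-k$ is binomial with $N=M-2k$ trials and a success probability drawn from $\mathrm{Beta}(k,k)$. The density of that distribution is at most $(2k-1)\binom{2k-2}{k-1}4^{1-k}\le2\sqrt k$. The last claim follows because $\int_0^1\binom Njy^j(1-y)^{N-j}\,dy=1/(N+1)$ for every $0\le j\le N$.
\end{proof}

\end{document}
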